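# The Trombetti–Zhou codes are MRD: a proof by pairing roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Trombetti–Zhou codes are maximum rank distance codes by factoring an ordinary polynomial and pairing each root with its negative. The proof covers all parameters. It does not use the Gow–Quinlan theorems, determinants, skew polynomials or induction. We also give short, self-contained proofs of the accompanying results on nuclei and equivalence, and correct the equivalence criterion.

## 1. Statements and previous work

Let $K=\mathbb F_q\subseteq E=\mathbb F_{q^n}\subset L=\mathbb F_{q^{2n}}$. A *code* is an additive subgroup $C$ of $\operatorname{End}_K(L)\cong K^{2n\times 2n}$. Its minimum distance $d$ is the least rank of a nonzero element. Delsarte's bound [2] states that $|C|\le q^{2n(2n-d+1)}$, and $C$ is a *maximum rank distance* (MRD) code if equality holds.

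Throughout, $s$ is a positive integer prime to $2n$, $1\le k\le 2n-1$, and $\gamma\in L$ is an element whose norm to $K$ is a nonsquare. In particular, $q$ and $s$ are odd. Put

$$
D_{k,s}(\gamma)=\Big\{aX+\sum_{i=1}^{k-1}c_iX^{q^{is}}+\gamma bX^{q^{ks}}\;:\;a,b\in E,\ c_i\in L\Big\}.
$$

The main theorem of Trombetti and Zhou is the following.

**Theorem 1** ([13, Theorem 3]). *The maps $L\to L$ defined by $D_{k,s}(\gamma)$ form an MRD code of size $q^{2nk}$ and minimum distance $2n-k+1$.*

They also determine the nuclei of these codes and study their equivalence. The *left* and *right idealisers* of a code $C$ are

$$
\{\varphi\in\operatorname{End}_K(L):\varphi C\subseteq C\},\qquad \{\psi\in\operatorname{End}_K(L):C\psi\subseteq C\},
$$

where products are compositions. In [13] these are called the right and middle nuclei. We identify $c\in L$ with multiplication by $c$.

Codes $C,C'$ are *equivalent* if $C'=\varphi\rho C\rho^{-1}\psi$ for some $\varphi,\psi\in\mathrm{GL}_K(L)$ and $\rho\in\operatorname{Aut}(L)$. For additive codes this is the definition in [13]. Equivalent codes have conjugate left idealisers and conjugate right idealisers.

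For a generator $\pi$ of $\operatorname{Gal}(L/K)$, $\eta\in L$ and $\alpha\in\operatorname{Aut}(L)$, put

$$
H_{k,\pi}(\eta,\alpha)=\Big\{a+\sum_{i=1}^{k-1}c_i\pi^i+\eta\,\alpha(a)\pi^k\;:\;a,c_i\in L\Big\}.
$$

This family contains the generalized Gabidulin codes ($\eta=0$), the generalized twisted Gabidulin codes [12, 6] and their additive variants [11].

**Theorem 2** (cf. [13, Theorems 7 and 11–13, Corollary 8]). *Let $n\ge2$.*

**(a)** *Both idealisers of $D_{k,s}(\gamma)$ equal $E$.*

**(b)** *$D_{k,s}(\gamma)$ is not equivalent to any $H_{k,\pi}(\eta,\alpha)$.*

**(c)** *Let $2\le k\le 2n-2$, and let $t,\theta$ satisfy the same hypotheses as $s,\gamma$. Let $P$ be the group of $\delta$-th powers in $L^*$, where $\delta=\gcd(q^n+1,q^k-1)$. Then $D_{k,s}(\gamma)$ and $D_{k,t}(\theta)$ are equivalent if and only if*

$$
t\equiv\pm s\pmod{2n}\qquad\text{and}\qquad \theta\in\rho(\gamma)P\ \text{ for some }\rho\in\operatorname{Aut}(L).
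$$

The range of $k$ in (c) is the whole range classified in [13]. Section 6 explains why the statements there need small corrections.

### Previous proofs

The proof of Theorem 1 in [13] rests on two results of Gow and Quinlan about a nonzero polynomial $f=\sum_{i=0}^k f_iX^{q^{is}}$ over $L$. Its kernel in $L$ has dimension at most $k$ [3, Theorem 5]. If the dimension is $k$, then $f_0$ and $f_k$ have the same norm [4, Theorem 10]. A norm computation then finishes the proof.

The shortest published routes to this norm identity that I know are the following.

- Sheekey [12, Lemma 3] expands a Moore determinant when $s=1$. Lunardon, Trombetti and Zhou [6, Section 3] pass from $s=1$ to general $s$ by extending scalars.
- Csajbók, Marino, Polverino and Zullo [1] use a nonsingular Moore matrix to show that a product of conjugates of a companion matrix is the identity, and then take determinants. See also McGuire and Sheekey [8].

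The identity can also be obtained inductively, by splitting off factors of degree one in Ore's ring of linearized polynomials [10]. The generalizations of Theorem 1 by Neri [9] and by Lobillo, Santonastaso and Sheekey [5] use skew polynomial versions of it. A recent preprint [14] treats codes of this type in every characteristic, also using skew polynomials; its full text was not available to me.

### What is new

Our proof of Theorem 1 bypasses both Gow–Quinlan results. It uses only the following observation: the product of a set of nonzero field elements closed under negation is, in odd characteristic, a square up to sign. The ingredients are classical. Writing a linearized polynomial as a product over its roots goes back at least to Ore [10], the pairing is familiar from Wilson's theorem, and extension of scalars is used in [6]. The contribution is that these alone prove the theorem.

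For Theorem 2 there are three simplifications.

- Idealisers alone prove (b). This includes the case $k=n$, $\alpha(x)=x^{q^n}$, which has a separate proof in [13].
- One count of cosets handles every $k$ in (c), without duals, adjoints or normalisers.
- The case $k=n=2$, described in [13] by systems of equations, needs no computation: all these codes are equivalent.

## 2. Proof of Theorem 1

Let $F=\mathbb F_{q^s}$. Since $\gcd(s,2n)=1$, the compositum of $L$ and $F$ is $M=\mathbb F_{q^{2ns}}$. We use three elementary facts.

1. Every element of $E$, including $-1$, is a square in $M$, because $M$ contains the quadratic extension $L$ of $E$.
2. The element $\gamma$ is a nonsquare in $M$. It is a nonsquare in $L$ because its norm is a nonsquare, and $[M:L]=s$ is odd.
3. Elements of $L$ that are independent over $K$ are independent over $F$. Indeed, any $K$-basis of $L$ spans $M$ over $F$ and has $2n=[M:F]$ elements.

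Suppose that a nonzero polynomial $f=aX+\dots+\gamma bX^{q^{ks}}$ in $D_{k,s}(\gamma)$ has $k$ roots in $L$ that are independent over $K$. Since $f$ is $F$-linear on $M$, it vanishes on their $F$-span $V$. By fact 3, $|V|=q^{ks}\ge\deg f$. Hence $b\neq0$ and

$$
f=\gamma b\prod_{v\in V}(X-v)=\gamma b\,X\prod_{\pm v}(X^2-v^2),
$$

where the last product runs over the pairs $\{v,-v\}$ of nonzero elements of $V$. Comparing coefficients of $X$ gives

$$
a=\gamma b\prod_{\pm v}(-v^2).
$$

By fact 1, $a$ is a square in $M$, and $b$ and each $-v^2$ are nonzero squares. So $\gamma$ is a square in $M$, contrary to fact 2.

Thus every nonzero polynomial in the additive group $D_{k,s}(\gamma)$ has rank at least $2n-k+1$ on $L$. In particular, its $q^{2nk}$ polynomials define distinct maps. Delsarte's bound gives $d\le 2n-k+1$, so equality holds and the code is MRD. ∎

This completes the proof of the main theorem. The remaining sections concern Theorem 2.

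## 3. Notation for Theorem 2

From now on $n\ge2$. Let $G=\operatorname{Gal}(L/K)$, let $\sigma$ be its generator $x\mapsto x^{q^s}$, and let $\tau=\sigma^n$ be the involution fixing $E$.

Distinct automorphisms of $L$ are linearly independent over $L$ (Dedekind's lemma). By counting, every $f\in\operatorname{End}_K(L)$ is therefore uniquely a sum $\sum_{g\in G}f_g\,g$ with $f_g\in L$. Its *support* is $\{g:f_g\neq0\}$. A *monomial* is a map $cg$ with $c\in L^*$ and $g\in G$. Monomials are invertible, and $(cg)(c'g')=c\,g(c')\,gg'$.

Fix $k$, and write $D=D_\sigma(\gamma)$ for $D_{k,s}(\gamma)$. Then

$$
D=E\oplus L\sigma\oplus\dots\oplus L\sigma^{k-1}\oplus\gamma E\sigma^k=\bigoplus_{g\in G}D_g\,g .
$$

Put

$$
S_\sigma=\{g:D_g\ne0\}=\{1,\sigma,\dots,\sigma^k\},\qquad I_\sigma=\{g:D_g=L\}=\{\sigma,\dots,\sigma^{k-1}\}.
$$

An *arc with ratio $\pi$* is a set $\{g,g\pi,\dots,g\pi^{r-1}\}\subset G$, where $\pi$ generates $G$ and $1\le r\le 2n-1$.

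**Lemma 3.** *Let $A$ be an arc with ratio $\sigma$ and $r$ elements. Then $gA=A$ only for $g=1$. If $2\le r\le 2n-2$, the only ratios of $A$ are $\sigma^{\pm1}$.*

*Proof.* Identify $A$ with $\{0,\dots,r-1\}\subset\mathbb Z/2n\mathbb Z$. For $0<j<2n$, the intersection $A\cap\sigma^jA$ has $\max(0,r-j)+\max(0,r+j-2n)$ elements. Hence

$$
|A\setminus\sigma^jA|=\min(j,\,2n-j,\,r,\,2n-r).
$$

This is positive, which proves the first claim. It equals $1$ if $\sigma^j$ is a ratio of $A$, which proves the second. ∎

## 4. Idealisers

### Proof of Theorem 2(a)

Clearly $ED=DE=D$. Conversely, suppose that $\varphi D\subseteq D$.

For a monomial $m\in D$, the terms of $\varphi m$ are the maps $(\varphi_g\,g)m$. Each lies in $D$, by the direct sum decomposition. Since the monomials of $D$ generate it additively, every nonzero term $cg$ of $\varphi$ satisfies $cgD\subseteq D$. Hence $cgD=D$.

It follows that $gS_\sigma=S_\sigma$ and $gI_\sigma=I_\sigma$. The set $S_\sigma$ is an arc if $k\le2n-2$, and $I_\sigma$ is an arc if $k\ge2$. At least one of these holds, so $g=1$ by Lemma 3. Since $1\in D$, we get $c\in D_1=E$. Thus $\varphi\in E$.

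The same argument with the factors reversed gives the right idealiser. ∎

### Proof of Theorem 2(b)

By (a), it suffices to show that the idealisers of $H=H_{k,\pi}(\eta,\alpha)$ cannot both have $q^n$ elements. For twisted Gabidulin codes the idealisers are known [7, Corollary 5.9]. We compute what we need directly, including for $k=1$ and $k=2n-1$.

For $c\in L$, the definition of $H$ gives

$$
cH\subseteq H\iff\eta\,\alpha(c)=\eta\,c,\qquad Hc\subseteq H\iff\eta\,\alpha(c)=\eta\,\pi^k(c).\tag{1}
$$

If $\eta=0$, $\alpha=1$ or $\alpha=\pi^k$, then one idealiser contains $L$ and we are done. So assume that none of these holds.

We claim that both idealisers lie in $L$. Let $\varphi H\subseteq H$ and $H\psi\subseteq H$. Write $\varphi=\sum\varphi_j\pi^j$ and $\psi=\sum\psi_j\pi^j$, with indices modulo $2n$.

*Case $k\le2n-2$.* Fix $j$ with $k<j<2n$, so that the coefficient of $\pi^j$ vanishes on $H$. Composing $\varphi$ and $\psi$ with $a+\eta\alpha(a)\pi^k\in H$ gives, for all $a\in L$,

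$$
\varphi_j\,\pi^j(a)+\varphi_{j-k}\,\pi^{j-k}(\eta\,\alpha(a))=0,\qquad \psi_j\,a+\eta\,\pi^k(\psi_{j-k})\,\alpha(a)=0 .
$$

Each identity involves two distinct automorphisms applied to $a$. By Dedekind's lemma, $\varphi_{j-i}=\psi_{j-i}=0$ for $i=0$ and $i=k$. Composing with $\pi^i\in H$ gives the same for $0<i<k$. As $j$ and $i$ vary, $j-i$ takes every value $1,\dots,2n-1$.

*Case $k=2n-1$.* For $0<i<k$ and all $c\in L$, the maps $\varphi\,c\pi^i$ and $c\pi^i\psi$ lie in $H$. Their coefficients at $\pi^k$ and at $1$ therefore satisfy

$$
\varphi_{k-i}\,\pi^{k-i}(c)=\eta\,\alpha\big(\varphi_{-i}\,\pi^{-i}(c)\big),\qquad c\,\pi^i(\psi_{k-i})=\eta\,\alpha\big(c\,\pi^i(\psi_{-i})\big).
$$

Again each identity involves two distinct automorphisms applied to $c$. So the coefficients of $\varphi$ and $\psi$ with indices $k-i$ and $-i$ vanish. These indices cover all nonzero residues modulo $2n$.

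This proves the claim. By (1), the two idealisers are the fixed fields of $\alpha$ and $\pi^{-k}\alpha$. The only automorphism of $L$ whose fixed field has $q^n$ elements is $\tau$. Since $\pi^k\ne1$, the automorphisms $\alpha$ and $\pi^{-k}\alpha$ cannot both equal $\tau$. ∎

## 5. Equivalence within the family

The use of supports to restrict equivalences comes from [12] and [6]. Here we combine it with the fact that a map with values in $E$ has $\tau$-invariant support.

**Lemma 4.** *Let $n\ge3$ and $2\le k\le2n-2$, and let $\pi$ generate $G$. Suppose that $\varphi,\psi\in\operatorname{End}_K(L)$ are nonzero and that $\varphi\,(cg)\,\psi\in D_\sigma(\gamma)$ for all $c\in L$ and $g\in I_\pi$. Then $\varphi$ and $\psi$ are monomials.*

*Proof.* Let $A$ and $B$ be the supports of $\varphi$ and $\psi$. Take $x\in A$, $g\in I_\pi$ and $y\in B$, and put $z=xgy$. The coefficient of $z$ in $\varphi(cg)\psi$ is

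$$
T(c)=\sum_{\substack{u\in A,\ w\in B\\ ugw=z}}\varphi_u\cdot(ug)(\psi_w)\cdot u(c).
$$

Each $u$ occurs at most once in this sum. So the support of the map $T$ lies in $A$ and contains $x$. In particular $T\neq0$, and hence $z\in S_\sigma$. This shows that

$$
A\,I_\pi\,B\subseteq S_\sigma.\tag{2}
$$

Suppose that $z\in\{1,\sigma^k\}$. Then $T$ or $\gamma^{-1}T$ takes its values in $E$, so it is unchanged by left composition with $\tau$. Its support is therefore $\tau$-invariant, and $\tau x\in A$.

By (2), $S_\sigma$ now contains both $J=xI_\pi y$ and $\tau J$. So it contains every coset of $\{1,\tau\}$ that meets $J$. The arc $J$ meets $\min(k-1,n)$ cosets, while $S_\sigma$ contains exactly $\max(0,k+1-n)$ cosets. This is a contradiction, because $k-1$ and $n$ each exceed both $0$ and $k+1-n$.

Hence $xyI_\pi\subseteq I_\sigma$ for all $x\in A$ and $y\in B$, and equality holds by counting. By Lemma 3, the product $xy$ does not depend on the choice of $x$ and $y$. So $|A|=|B|=1$. ∎

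### Proof of Theorem 2(c)

Let $\pi$ be the automorphism $x\mapsto x^{q^t}$. The condition $t\equiv\pm s\pmod{2n}$ says that $\pi=\sigma^{\pm1}$.

In the cyclic group $L^*$, the subgroup $E^*$ consists of the $(q^n+1)$-th powers. The homomorphism $h\mapsto\sigma^k(h)/h$ has a kernel of order $q^{\gcd(k,2n)}-1$. Its image therefore does not depend on $s$, and consists of the $(q^k-1)$-th powers. Thus

$$
P=E^*\cdot\{\sigma^k(h)/h:h\in L^*\}.
$$

We record three facts:

$$
\rho D_\sigma(\gamma)\rho^{-1}=D_\sigma(\rho(\gamma))\quad\text{for }\rho\in\operatorname{Aut}(L);\tag{3}
$$

$$
\gamma^{-1}D_\sigma(\gamma)\sigma^{-k}=D_{\sigma^{-1}}(\gamma^{-1})=D_{\sigma^{-1}}(\tau(\gamma));\tag{4}
$$

$$
cD_\sigma(\gamma)h=D_\sigma(\theta)\ \text{ for some }c,h\in L^*\iff\theta\in\gamma P.\tag{5}
$$

Facts (3) and (4) follow from the definition, using $\gamma\tau(\gamma)\in E^*$. For (5), the components of $cD_\sigma(\gamma)h$ at $1$ and $\sigma^k$ are $chE$ and $c\gamma\sigma^k(h)E$, and the other components are unchanged. So equality holds exactly when $ch\in E^*$ and $\theta\in\gamma\,(\sigma^k(h)/h)\,E^*$.

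*Sufficiency.* By (3) and (4), $D_\sigma(\gamma)$ is equivalent to $D_{\sigma^{-1}}(\gamma)$. So we may assume that $\pi=\sigma$, and then (3) and (5) give the equivalence.

*Necessity for $n=2$.* Here $k=2$, and both conditions always hold. Any two odd integers satisfy $t\equiv\pm s\pmod4$. Also $\delta=2$, and the quotient of the nonsquares $\theta$ and $\gamma$ is a square.

*Necessity for $n\ge3$.* Suppose that the two codes are equivalent. By (3),

$$
D_\sigma(\gamma)=\varphi\,D_\pi(\theta')\,\psi
$$

for some $\varphi,\psi\in\mathrm{GL}_K(L)$ and some conjugate $\theta'$ of $\theta$ under $\operatorname{Aut}(L)$. By Lemma 4, $\varphi$ and $\psi$ are monomials. Using (3) to move the automorphism in $\varphi$ to the right, we obtain

$$
D_\sigma(\gamma)=c\,D_\pi(\theta'')\,h\,z,
$$

where $c,h\in L^*$, $z\in G$, and $\theta''$ is another conjugate of $\theta$.

Comparing the sizes of the components gives $I_\pi z=I_\sigma$ and $z\in\{1,\sigma^k\}$. Hence

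$$
(I_\pi\cup\{1\})z=I_\sigma\cup\{z\}
$$

is an arc with $k$ elements that has both $\pi$ and $\sigma$ as ratios. By Lemma 3, $\pi=\sigma^{\pm1}$.

Since $D_{\sigma^{-1}}(\theta)$ is equivalent to $D_\sigma(\theta)$, we may repeat the argument with $\pi=\sigma$. Then $I_\sigma z=I_\sigma$, so $z=1$. Now (5) gives $\gamma\in\theta''P$. As $P$ is invariant under $\operatorname{Aut}(L)$, this is the required condition. ∎

## 6. Comparison with the original statements

**The factor $E^*$.** For $t\equiv s$, the criterion printed in [13, Theorem 11] is $\theta=\rho(\gamma)h^{q^{ks}-1}$. It omits a factor from $E^*$, which does appear in the proof given there. The factor is needed. Take $q=5$, $n=3$, $k=2$, $s=t=1$ and $\theta=2\gamma$. The two codes are equal. However, $N_{L/K}(\theta)=-N_{L/K}(\gamma)$, whereas $\rho(\gamma)h^{q^2-1}$ has norm $N_{L/K}(\gamma)$ for every $\rho$ and every $h\neq0$. Once the factor is restored, here and in the case $t\equiv-s$, the criterion becomes Theorem 2(c), because $\theta^{-1}E^*=\tau(\theta)E^*$.

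**The hypothesis $n\ge2$.** Theorem 1 holds for all $n\ge1$, but Theorem 2(a) needs $n\ge2$, which [13] leaves implicit. For $n=1$ the code is a two-dimensional space of $2\times2$ matrices containing the identity. By the Cayley–Hamilton theorem it is a ring, so it is its own idealiser and has order $q^2$.

**The case $k=1$.** Write $\gamma\sigma(\gamma)=u+v\gamma$ and $x=c+e\gamma$, with $u,v,c,e\in E$. Then

$$
ax+\gamma b\,\sigma(x)=\big(ac+b\,\sigma(e)u\big)+\big(ae+b\,\sigma(c)+b\,\sigma(e)v\big)\gamma .
$$

As observed in [13], this is the multiplication of a Hughes–Kleinfeld semifield. The proofs above use no facts about semifields.
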